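\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{\Large\bf Two-sided dimension estimates for harmonic functions on infinite semiplanar graphs with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a one-ended semiplanar graph with nonnegative combinatorial curvature, and let $\beta\in[0,1]$ be its Euler characteristic minus its total curvature. We prove that the harmonic functions of growth degree at most $d$ form a space of dimension between $1+2\lfloor\beta d/K\rfloor$ and $1+2\lfloor K\beta d\rfloor$, where $K=15/8$. If $G$ has finitely many dodecagons, we may take $K=3/2$, and this constant is optimal in the upper bound. In particular, the Euclidean bound $2d+1$ and the Liouville theorem for sublinear growth fail on some tilings of the plane by regular polygons. For $\beta>0$, we classify the polynomial growth harmonic functions by an integer, the valence, and show that those of valence at most $n$ form a space of dimension exactly $2n+1$.
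\end{abstract}

\section{Introduction}

This paper is about the number of harmonic functions of polynomial growth on an infinite semiplanar graph with nonnegative curvature. The known estimates come from volume comparison and the mean value inequality. They are upper bounds with unspecified constants, and they do not see how much curvature the graph carries. We use planarity instead. A harmonic function and its conjugate define a map to the plane, which at large scales behaves like a complex polynomial. We count the harmonic functions exactly according to the degree of this map, and we compare the degree with the rate of growth by the geometry of regular polygons. This gives explicit upper and lower bounds in terms of the total curvature. The best constant turns out to be larger than the one for smooth surfaces.

We turn to the precise statements. Let $G=(V,E,F)$ be an infinite semiplanar graph, and let $S(G)$ be the surface glued from regular polygons of side length one, one for each face. We write $\Sec(G)\geq0$ if the combinatorial curvature
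$$\Phi(x)=1-\frac{d_x}{2}+\sum_{\sigma\ni x}\frac1{\deg(\sigma)}$$
is nonnegative at every vertex. By DeVos--Mohar \cite{DM} and Chen--Chen \cite{CC}, the number
$$\beta:=\chi(S(G))-\sum_{x\in V}\Phi(x)$$
then lies in $[0,1]$. A function $u:V\to\R$ is harmonic if $\sum_{y\sim x}(u(y)-u(x))=0$ for all $x$. We fix a vertex $p$ and let $H^d(G)$ be the space of harmonic functions with $|u(x)|\leq C(d^G(p,x)+1)^d$ for some $C$, where $d^G$ is the graph distance.

On manifolds with nonnegative Ricci curvature, the finite dimensionality of the corresponding space was conjectured by Yau and proved by Colding and Minicozzi \cite{CM}. Delmotte \cite{De} carried their method over to graphs. For $\Sec(G)\geq0$ and $d\geq1$, Hua, Jost and Liu \cite{HJL} proved that $\dim H^d(G)\leq Cd^2$, and that $\dim H^d(G)=1$ if some face has degree at least $43$ (which forces $\beta=0$). Hua and Jost \cite{HJ} improved the bound to
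\begin{equation}\label{HJbound}\dim H^d(G)\leq Cd,\end{equation}
with an unspecified absolute constant $C$; see \cite{HH} for related results on penny graphs. To our knowledge, (\ref{HJbound}) is the best estimate so far, and no general lower bound was known. For smooth surfaces, Li and Tam \cite{LT} estimated the dimension from both sides by the total curvature. The model is the cone of angle $2\pi\beta$, on which the dimension is $1+2\lfloor\beta d\rfloor$. Our main result is the following.

\begin{theorem}\label{MAIN}
Let $G$ be an infinite semiplanar graph with $\Sec(G)\geq0$. If $S(G)$ is not a cylinder, then for any $d\geq0$,
\begin{equation}\label{main}
1+2\left\lfloor\frac{\beta d}{K}\right\rfloor\leq\dim H^d(G)\leq1+2\lfloor K\beta d\rfloor,
\end{equation}
where $K=\frac32$ if $G$ has finitely many faces of degree $12$, and $K=\frac{15}8$ otherwise. If $S(G)$ is a cylinder, then $\dim H^d(G)=1$ for $d<1$ and $\dim H^d(G)=2$ for $d\geq1$.
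\end{theorem}

Secondly, we show that the value $K=1$ suggested by the smooth case is wrong, even when the curvature vanishes identically.

\begin{theorem}\label{SHARP}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] There is a tiling $G$ of the plane by regular triangles and hexagons with $\dim H^d(G)\geq2n$ for every $d>\frac{2n}3$.
\item[(ii)] There is a tiling $G$ of the plane by regular triangles, squares and dodecagons with $\dim H^d(G)\geq2n$ for every $d\geq\frac{8n}{13}$.
\end{enumerate}
\end{theorem}

For graphs with finitely many dodecagons, (\ref{main}) gives $\dim H^d(G)\leq2n-1$ when $d<\frac{2n}3$, and (i) says that each of these thresholds is exact. The maximum of $\dim H^d(G)$ over this class therefore lies between $3d-2$ and $3d+1$. The case $n=1$ shows that the critical growth degree for the Liouville theorem in this class is $\frac23$. In contrast, for edge weights which make the affine functions harmonic, a Liouville theorem for sublinear growth is given in \cite{LLLR}. Over all graphs with $\Sec(G)\geq0$, the maximum of $\dim H^d(G)$ lies between $\frac{13}4d-2$ and $\frac{15}4d+1$. So dodecagons do change the best constant. We do not determine its exact value in their presence, and we do not claim that the constant in the lower bound of (\ref{main}) is optimal.

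Finally, Theorem \ref{MAIN} rests on an exact count. If $\beta>0$, then $G$ is planar and a harmonic function $u$ has a conjugate $v$, defined on the faces. Following Brooks, Smith, Stone and Tutte \cite{BSST} (see also \cite{BS}), we attach to each edge the square in $\R^2$ whose abscissae are bounded by the values of $u$ at its two ends, and whose ordinates are bounded by the values of $v$ on its two sides. The \emph{valence} of $u$ is the supremum of the number of these open squares containing a common point.

\begin{theorem}\label{VAL}
Let $G$ be an infinite semiplanar graph with $\Sec(G)\geq0$ and $\beta>0$. A harmonic function on $G$ has polynomial growth if and only if it has finite valence. For any $n\geq0$, the set $P_n(G)$ of harmonic functions of valence at most $n$ is a linear space, and
$$\dim P_n(G)=2n+1.$$
\end{theorem}

Several ideas in the proofs have continuous predecessors. That the valence of a holomorphic function controls its growth is a theorem of Cartwright \cite{Ca}, and we use the classical length--area method. Linear families of quasiconformal maps are studied in \cite{AIM,AJ}. For the equation $\operatorname{div}(c\nabla u)=0$ in the plane with a scalar coefficient $c_1\leq c\leq c_2$, Piccinini and Spagnolo \cite{PS} found the best H\"older exponent $\frac4\pi\arctan\sqrt{c_1/c_2}$. It is attained by coefficients which are constant on sectors, see also Kellogg \cite{Ke}. Our exponent $\frac23$ is this number for $c_2/c_1=3$, and our examples are modelled on theirs. Dimension bounds for elliptic operators with measurable coefficients are due to Li and Wang \cite{LW}. To pass from the limit equation back to the graph, we adapt the three circles argument of Ding \cite{Di} and Xu \cite{Xu}.

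The positive constants $c,C$ may depend on $G$ and need not be the same at each occurrence.

\section{Preliminaries}

We keep the conventions of \cite{HJL}. A semiplanar graph is a simple graph embedded in a connected surface without boundary so that every face is a closed disk bounded by finitely many edges. All vertex and face degrees are finite and at least $3$. From now on $G$ is infinite, $\Sec(G)\geq0$ and $S:=S(G)$. We use the following known results.

\begin{theorem}[\cite{DM,CC,Ch,HJL}]\label{KNOWN}
\begin{enumerate}
\item[(a)] The vertex and face degrees of $G$ are bounded, only finitely many vertices have nonzero curvature, and $\beta\geq0$.
\item[(b)] $S$ is complete, and its metric is bi-Lipschitz equivalent to $d^G$ on $V$. A ball of radius $R\geq1$ has area at most $CR^2$ and contains at most $CR^2$ vertices.
\item[(c)] Either $S$ is homeomorphic to $\R^2$, or it is isometric to the quotient of $\R^2$ by a translation (a cylinder) or by a glide reflection. In the last two cases $\beta=0$.
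\item[(d)] Bounded harmonic functions on $G$ are constant.
\end{enumerate}
\end{theorem}

For $\beta>0$, let $\cC=(0,\infty)\times(\R/2\pi\beta\Z)$ be the punctured cone with the metric $dr^2+r^2d\theta^2$. The next lemma is classical, and we include the short proof.

\begin{lemma}\label{END}
If $\beta>0$, the complement of some closed topological disk in $S$ is isometric to $\{r>r_0\}\subset\cC$. If $\beta=0$, the complement of some compact set is a flat half-cylinder, or two of them if $S$ is a cylinder.
\end{lemma}

\begin{proof}
The two quotients in (c) are clear, so let $S$ be homeomorphic to $\R^2$. Having quadratic area growth, $S$ is conformally equivalent to $\Cx$. Its metric is $e^{\varphi}\prod_i|z-z_i|^{-\Phi(z_i)}|dz|$, where the $z_i$ are the vertices of positive curvature and $\varphi$ is harmonic on $\Cx$. The product is bounded near infinity, so the flat metric $e^\varphi|dz|$ is complete. Its developing map is then a conformal automorphism of $\Cx$, and $\varphi$ is constant. This settles the case $\beta=1$. If $\beta<1$, then for large $|z|$ we have $\prod_i(z-z_i)^{-\Phi(z_i)}=z^{\beta-1}(1+a_1z^{-1}+\cdots)$. Termwise integration gives a primitive of the form $\zeta^\beta$ if $\beta>0$ and $\log\zeta$ if $\beta=0$, where $\zeta/z$ is holomorphic and nonzero at infinity. In the coordinate $\zeta$ the metric is a constant multiple of $|d\zeta^\beta|$ or of $|d\log\zeta|$.
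\end{proof}

The pattern of a vertex is the unordered list of the degrees of its faces. The patterns with zero curvature are (see \cite{GS,CC})
\begin{gather*}
(3,7,42),\ (3,8,24),\ (3,9,18),\ (3,10,15),\ (4,5,20),\ (5,5,10),\ (4,8,8),\\
(3,12,12),\ (4,6,12),\ (3,3,4,12),\ (6,6,6),\ (3,3,6,6),\ (3,4,4,6),\\
(4,4,4,4),\ (3,3,3,3,6),\ (3,3,3,4,4),\ (3,3,3,3,3,3).
\end{gather*}
The usual parity argument for plane tilings \cite{GS} applies far from the curved vertices.

\begin{lemma}\label{FACES}
All but finitely many faces of $G$ have their degrees in one and the same of the sets
$$\mathrm{(I)}\ \{3,4,6\},\qquad\mathrm{(II)}\ \{4,8\},\qquad\mathrm{(III)}\ \{3,4,6,12\}.$$
\end{lemma}

\begin{proof}
We work outside a large compact set. Suppose that $x$ has one of the first four patterns $(3,a,b)$. Let $xyz$ be its triangle, with $xy$ on the $b$-gon. As $b$ occurs in only one pattern, $y$ has the same pattern. Then $z$ lies on a triangle and two $a$-gons, which is not in the list. Around a pentagon, the degrees of the adjacent faces would alternate between $4$ and $20$, or between $5$ and $10$, which is impossible. So the first six patterns do not occur. Every edge at a vertex of pattern $(4,8,8)$ lies on an octagon, so this pattern passes to all neighbors. It then occupies the whole end (the whole graph if $S$ is a cylinder), and we are in case (II). Otherwise we are in case (I) or (III).
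\end{proof}

Thus $K=\frac32$ in cases (I) and (II). We reserve the name (III) for the remaining case, in which $K=\frac{15}8$.

Last, we recall some facts on quasiregular maps, see \cite{AIM}. Let $g$ be a continuous $W^{1,2}_{loc}$ map from a connected oriented flat surface to $\R^2$, with Jacobian $J_g$. It is called quasiregular if $|\nabla g|^2\leq CJ_g$ a.e. If such a map is not constant, then the preimage of any point $w$ is discrete, the image of a small circle around a point of $g^{-1}(w)$ has positive winding number about $w$, and
$$\int_A\phi(g)J_g=\int_{\R^2}\phi(w)\,\sharp(g^{-1}(w)\cap A)\,dw$$
for Borel sets $A$ and Borel functions $\phi\geq0$. We also use that $J_{g_j}\to J_g$ as distributions whenever $g_j\to g$ locally uniformly and weakly in $W^{1,2}_{loc}$.

\section{Conjugate Pairs and Their Limits at Infinity}

In this section and the next, we assume that $\beta>0$. We orient $S$ and use the coordinates $(r,\theta)$ of Lemma \ref{END}. For $R>r_0$, let $\Gamma_R=\{r=R\}$ and let $\Omega_R\subset S$ be the closed disk it bounds. We also write $\Gamma_R$ for the circles in $\cC$. For a point $w$ of the target plane, $|w|$ means $\max\{|w_1|,|w_2|\}$.

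\begin{definition}
A \emph{pair} $f=(u,v)$ consists of functions $u:V\to\R$ and $v:F\to\R$ such that
\begin{equation}\label{CR}
\delta_e:=u(y)-u(x)=v(\sigma)-v(\tau)
\end{equation}
for every edge $e$, directed from $x$ to $y$, with the face $\sigma$ on its left and $\tau$ on its right. Let $Q_e$ be the closed square with corners $\{u(x),u(y)\}\times\{v(\sigma),v(\tau)\}$. The \emph{valence} of $f$ is
$$\val f=\sup_{w\in\R^2}\sharp\{e\in E:\ w\text{ is an interior point of }Q_e\}.$$
\end{definition}

In a pair, $u$ is harmonic on $G$ and $v$ is harmonic on the dual graph. Since $S$ is simply connected, every harmonic $u$ belongs to a pair, with $v$ unique up to a constant. The valence does not depend on this constant, and it is unchanged when $f$ is multiplied by a nonzero number. It vanishes exactly for constant pairs. By its definition, it is lower semicontinuous under pointwise convergence.

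We extend a pair to a map $\bar f=(\bar u,\bar v):S\to\R^2$. Let $o_\sigma$ be the center of the face $\sigma$. For a vertex $x\in\sigma$, let $p_{x\sigma}$ be the midpoint of $x$ and $o_\sigma$, and set $\bar f(p_{x\sigma})=(u(x),v(\sigma))$. These points are the corners of a decomposition of $S$ into \emph{cells}: a polygon $\{p_{x\sigma}\}_{x\in\sigma}$ for each face, a polygon $\{p_{x\sigma}\}_{\sigma\ni x}$ for each vertex, and a rectangle $p_{x\tau}p_{y\tau}p_{y\sigma}p_{x\sigma}$ for each edge. On the rectangle, $\bar f$ is the affine map onto $Q_e$. At the center $o_\sigma$ or $x$ of any other cell, $\bar f$ is the mean of its values at the corners, and it is affine on the triangles spanned by the center and the sides.

The map $\bar f$ is continuous and depends linearly on $f$. Its Jacobian is nonnegative on the cell of $e$, with integral $\delta_e^2$. On a vertex cell $\bar u$ is constant, and on a face cell $\bar v$ is constant. The image of such a cell is a segment covered by the squares of the incident edges. There are finitely many shapes of cells, so on each cell $P$,
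\begin{equation}\label{grad}
|\nabla\bar f|\leq C\omega_P,\qquad\text{where }\ \omega_P:=\operatorname{diam}\bar f(P)\leq\sum_{e}|\delta_e|
\end{equation}
and the sum is over the edges whose cells meet $P$. We put $M_f(R)=\max_{\Omega_R}|\bar f|$.

\begin{lemma}\label{BASIC}
Let $f$ be a pair and let $\Delta\subset S$ be a closed disk with piecewise smooth boundary.
\begin{enumerate}
\item[(a)] The maxima and minima of $\bar u$ and $\bar v$ over $\Delta$ are attained on $\partial\Delta$.
\item[(b)] For $w\notin\bar f(\partial\Delta)$, the winding number of $\bar f|_{\partial\Delta}$ about $w$ is at least the number of edges whose cells lie in $\Delta$ and whose open squares contain $w$. It is nondecreasing in $\Delta$, and its sum over disjoint disks is at most $\val f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any point can be joined to a vertex $x$ by a path along which $\bar u$ does not decrease. By the discrete maximum principle, $x$ is joined to infinity by an edge path on which $u\geq u(x)$, and $\bar u$ is monotone on edges. The resulting path meets $\partial\Delta$. The same argument applies to $-u$, and to $\pm v$ on the dual graph.

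(b) Move $w$ slightly, so that $w_1$ is not a value of $u$ and $w_2$ is not a value of $v$. Then $w$ has one preimage in the cell of each edge whose open square contains it, and no others. The Jacobian is positive at these points, so the winding number is the number of preimages in $\Delta$.
\end{proof}

Let $f_j$ be pairs and $R_j\to\infty$. We call $g=(g_1,g_2):\cC\to\R^2$ a \emph{limit of $f_j$ at the scales $R_j$} if a subsequence of the maps $(r,\theta)\mapsto\bar f_j(R_jr,\theta)$ converges to $g$ locally uniformly and weakly in $W^{1,2}_{loc}(\cC)$. According to the cases of Lemma \ref{FACES}, we define
$$\Theta(a,b)=\begin{cases}
\max\{\sqrt3a^2+\frac1{\sqrt3}b^2,\ \frac1{\sqrt3}a^2+\sqrt3b^2\}&\text{in case (I)},\\[2pt]
\max\{a^2+b^2,\ \frac13a^2+3b^2\}&\text{in case (II)},\\[2pt]
\max\{\sqrt3a^2+\frac1{\sqrt3}b^2,\ (21\sqrt3-36)a^2+\frac5{\sqrt3}b^2\}&\text{in case (III)}.
\end{cases}$$

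\begin{theorem}\label{LIMIT}
If $\sup_jM_{f_j}(sR_j)<\infty$ for every $s\geq1$, then $f_j$ has a limit at the scales $R_j$. Any limit $g$ satisfies, at almost every point,
\begin{equation}\label{dist}
(a\,\partial_\xi g_2+b\,\partial_\xi g_1)^2\leq\Theta(a,b)J_g\qquad\text{for all }a,b\in\R\text{ and all unit vectors }\xi.
\end{equation}
In particular, $g$ is quasiregular.
\end{theorem}

The inequality (\ref{dist}) is a discrete form of the arithmetic and harmonic mean bounds for composite conductors, in which a regular $k$-gon has conductivity $\tan\frac\pi k$. We derive it from a lemma on regular polygons.

Let $B\Subset\cC$ be a disk isometric to a Euclidean one. For large $R$, we identify its dilate $RB\subset S$ with a disk in $\Cx$. For a directed edge $e$ in $RB$ as in (\ref{CR}), let $m_e$ be its midpoint, and put
$$t_e=y-x,\qquad\nu_e=it_e,\qquad\ell_e=h_\sigma+h_\tau,$$
where $h_\sigma=\frac12\cot\frac{\pi}{\deg(\sigma)}$ is the inradius. Thus $o_\sigma-o_\tau=\ell_e\nu_e$. For $0\leq\psi\in C_c^\infty(B)$, put $\psi_e=\psi(m_e/R)$. In the sums below each edge appears once, and the terms do not depend on its direction.

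\begin{lemma}\label{POLY}
For any $a,b\in\R$ and any unit vector $\xi$, as $R\to\infty$,
$$\sum_e\psi_e\,(a\,\nu_e\cdot\xi+b\,\ell_e\,t_e\cdot\xi)^2\leq\Theta(a,b)R^2\int_B\psi+O(R).$$
\end{lemma}

\begin{proof}
There are $O(R^2)$ bounded terms, and $\psi(\cdot/R)$ changes by $O(1/R)$ over a bounded distance. So it is enough to redistribute the numbers $(a\,\nu_e\cdot\xi+b\,\ell_e\,t_e\cdot\xi)^2$ among nearby faces, in bounded amounts, so that each face $\sigma$ receives at most $|\sigma|\Theta$. Here $|\sigma|$ is the area and $\Theta=\Theta(a,b)$. The number attached to $e$ equals
\begin{equation}\label{split}
\sum_{\varsigma\in\{\sigma,\tau\}}\frac12(a\,\nu_e\cdot\xi+2b\,h_\varsigma\,t_e\cdot\xi)^2\ -\ b^2(h_\sigma-h_\tau)^2(t_e\cdot\xi)^2.
\end{equation}
We give the first two terms to $\sigma$ and $\tau$ respectively. Over the edges of a regular $k$-gon $\sigma$ we have $\sum(t_e\cdot\xi)^2=\sum(\nu_e\cdot\xi)^2=\frac k2$ and $\sum(t_e\cdot\xi)(\nu_e\cdot\xi)=0$. Since $|\sigma|=\frac k2h_\sigma$, this face receives
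\begin{equation}\label{charge}
\frac k4a^2+kh_\sigma^2b^2=|\sigma|\Theta_k,\qquad\Theta_k:=a^2\tan\frac\pi k+b^2\cot\frac\pi k.
\end{equation}

\emph{Cases (I) and (II).} We drop the last term of (\ref{split}). The function $s\mapsto sa^2+b^2/s$ is convex, and $\tan\frac\pi k$ lies in $[\frac1{\sqrt3},\sqrt3]$ in case (I) and in $[\frac13,1]$ in case (II). Hence $\Theta_k\leq\Theta$.

\emph{Case (III).} If exactly one of $\sigma,\tau$ is a dodecagon, we give it the last term of (\ref{split}). Otherwise we drop that term, which is zero if both are dodecagons. Let $\sigma$ be a dodecagon with consecutive edges $e_i$ and adjacent faces $\tau_i$, $i\in\Z/12\Z$. Put $\gamma_i=(h_\sigma-h_{\tau_i})^2$ and $s_i=(t_{e_i}\cdot\xi)^2$. For $\deg(\tau_i)=3,4,6$, the value of $\gamma_i$ is $\frac{4+2\sqrt3}3$, $\frac{4+2\sqrt3}4$, $1$ respectively. By the list of patterns, either one of $\tau_i,\tau_{i+1}$ is a triangle, or they are a square and a hexagon. Therefore
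$$\gamma_i+\gamma_{i+1}\geq\frac{4+2\sqrt3}3.$$
We can number the edges so that $s_i=\frac12-\frac12\cos(\alpha+\frac{i\pi}3)$ with $|\alpha|\leq\frac\pi6$. Then $s_0\leq s_1\leq s_2\leq s_3$, $s_0\leq s_5$, and $s_0+s_2+s_4=s_1+s_3+s_5$. So the $6$-periodic sequence with
$$(y_0,\dots,y_5)=(0,\ s_1,\ s_2-s_1,\ s_3-s_2+s_1,\ s_5-s_0,\ s_0)$$
is nonnegative and satisfies $s_i=y_{i-1}+y_i$. In particular $\sum_{i=0}^{11}y_i=3$, and
$$\sum_i\gamma_is_i=\sum_iy_i(\gamma_i+\gamma_{i+1})\geq4+2\sqrt3.$$
Write $\Theta_*=(21\sqrt3-36)a^2+\frac5{\sqrt3}b^2$ and $\eta=\frac{\sqrt3}{12}(\Theta-\Theta_3)\geq0$. Since $12h_\sigma^2=21+12\sqrt3$ and $|\sigma|=6+3\sqrt3$, the dodecagon has received at most
$$3a^2+(17+10\sqrt3)b^2=|\sigma|\Theta_*+\frac{\sqrt3}2(\Theta_*-\Theta_3)\leq|\sigma|\Theta+6\eta.$$

Now each dodecagon passes $\eta$ across every edge that it shares with a smaller face. There are at least six such edges, so it keeps at most $|\sigma|\Theta$. It remains to check that $|\sigma|(\Theta-\Theta_k)\geq k\eta$ for a $k$-gon $\sigma$ with $k\in\{3,4,6\}$. With $q=\cot\frac\pi k$ and $q_3=\frac1{\sqrt3}$, we have
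$$\frac{|\sigma|}k(\Theta-\Theta_k)-\eta=\frac14(q-q_3)\big(\Theta-(q+q_3)b^2\big)\geq0,$$
because $q\geq q_3$, $q+q_3\leq\frac4{\sqrt3}$ and $\Theta\geq\frac5{\sqrt3}b^2$.
\end{proof}

We state the next step locally, as this will be needed in Section 6.

\begin{lemma}\label{LOCAL}
Let $R_j\to\infty$. Let $f_j$ be defined, and satisfy (\ref{CR}), on the part of $G$ needed to define $\bar f_j$ on $R_jB$. If $\bar f_j(R_j\,\cdot)\to g$ uniformly and weakly in $W^{1,2}(B)$, then (\ref{dist}) holds a.e. in $B$.
\end{lemma}

\begin{proof}
We drop the index $j$, and regard gradients as complex numbers. The edges near the support of $\psi(\cdot/R)$ satisfy $\sum\delta_e^2\leq\int_{RB}J_{\bar f}=O(1)$, hence $\sum|\delta_e|=O(R)$. For a polygon $P$, a point $z_0$ and a Lipschitz function $\phi$, the divergence theorem gives
$$\int_P\nabla\phi=i\oint_{\partial P}(z-z_0)\,d\phi.$$
We apply this to $\bar u$ on each face $\sigma$, with $z_0=o_\sigma$. The two contributions of an edge $e$ add up to
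\begin{equation}\label{edgeu}
i(m_e-o_\sigma)\delta_e-i(m_e-o_\tau)\delta_e=\delta_e\ell_et_e.
\end{equation}
Next we apply it to $\bar v$ on each dual polygon $\{o_\sigma\}_{\sigma\ni x}$, with $z_0=x$. If $z_e$ is the center of the cell of $e$, the two contributions of the segment $o_\tau o_\sigma$ add up to $i(z_e-x)\delta_e-i(z_e-y)\delta_e=\delta_e\nu_e$. We freeze $\psi(\cdot/R)$ on each polygon or cell and use (\ref{grad}) to bound the errors. This yields
\begin{gather*}
\int\psi(\cdot/R)\nabla\bar u=\sum_e\psi_e\delta_e\ell_et_e+O(1),\qquad
\int\psi(\cdot/R)\nabla\bar v=\sum_e\psi_e\delta_e\nu_e+O(1),\\
\int\psi(\cdot/R)J_{\bar f}=\sum_e\psi_e\delta_e^2+O(1/R).
\end{gather*}
After rescaling, we obtain $\int\psi J_g=\lim\sum_e\psi_e\delta_e^2$ and
$$\int\psi\,(a\,\partial_\xi g_2+b\,\partial_\xi g_1)=\lim\frac1R\sum_e\psi_e\delta_e\,(a\,\nu_e\cdot\xi+b\,\ell_e\,t_e\cdot\xi).$$
By the Cauchy--Schwarz inequality and Lemma \ref{POLY}, the square of the last integral is at most $\Theta(a,b)\int\psi\int\psi J_g$. Since $\psi\geq0$ is arbitrary, (\ref{dist}) holds at every Lebesgue point of $\nabla g$ and $J_g$.
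\end{proof}

\begin{proof}[Proof of Theorem \ref{LIMIT}]
For a harmonic function $u$ and large $R$, the Caccioppoli inequality gives
\begin{equation}\label{cacc}
\sum_{e\subset\Omega_R}\delta_e^2\leq\frac C{R^2}\sum_{x\in\Omega_{2R}}u(x)^2\leq CM_f(2R)^2.
\end{equation}
By (\ref{grad}) and the scale invariance of the Dirichlet integral, the rescaled maps are bounded in $L^\infty_{loc}(\cC)$ and in $W^{1,2}_{loc}(\cC)$. By the Courant--Lebesgue lemma, each of them has oscillation at most $C|\log\epsilon|^{-1/2}$ on some circle of radius in $(\epsilon,\sqrt\epsilon)$ about any point of a given compact set. By Lemma \ref{BASIC}(a), the same bound holds inside that circle. So the maps are locally equicontinuous, and a limit exists. Lemma \ref{LOCAL} gives (\ref{dist}). Taking $(a,b)=(1,0)$ and $(0,1)$ shows that $|\nabla g|^2\leq CJ_g$.
\end{proof}

\section{Harmonic Functions of Finite Valence}

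This section contains the proof of Theorem \ref{VAL}. We shall also need pairs on a closed disk $\Omega\subset S$ bounded by a cycle of $G$. These are defined on the vertices and faces in $\Omega$, and only the edges not contained in $\partial\Omega$ enter (\ref{CR}) and the valence. Outside a neighborhood of $\partial\Omega$ of fixed width, $\bar f$ is defined and Lemma \ref{BASIC} holds with the same proof.

We begin with a discrete analog of Cartwright's theorem.

\begin{lemma}\label{DOUBLE}
For any $n\geq1$ there are constants $r_n,C_n$ with the following property. If $R\geq r_n$ and $f$ is a pair with $\val f\leq n$, on $G$ or on a disk $\Omega\supset\Omega_{4R}$, then
$$M_f(2R)\leq C_nM_f(R).$$
\end{lemma}

\begin{proof}
Let $A=\{R\leq r\leq3R\}$. Consider any $\lambda$ with $M_f(R)<\lambda<\frac12M_f(2R)$, and put $A_\lambda=A\cap\{\lambda<|\bar f|<2\lambda\}$.

For $s\in(\lambda,2\lambda)$, the set $A\cap\{|\bar f|=s\}$ has length at least $cR$. This is clear if it meets every $\Gamma_r$ with $2R\leq r\leq3R$. If it misses one of these circles, then $|\bar f|>s$ on that circle by Lemma \ref{BASIC}(a), so it meets every radial segment of $A$.

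Summing over the cells $P$ which meet $A_\lambda$, we have
\begin{equation}\label{trunc}
\sum_P\min\{\omega_P,\lambda\}^2\leq C\sum_{e:\ Q_e\cap\{|w|\leq3\lambda\}\neq\emptyset}\min\{|\delta_e|,\lambda\}^2\leq Cn\lambda^2.
\end{equation}
Indeed, for the cell of $e$ we have $\omega_P=|\delta_e|$. The image of any other such cell contains a segment of length $\min\{\omega_P,\lambda\}$ in $\{|w|\leq3\lambda\}$, which is covered by the squares of the boundedly many incident edges. This proves the first inequality. Each $Q_e$ in the middle sum contains a square of side $\min\{|\delta_e|,\lambda\}$ inside $\{|w|\leq4\lambda\}$, and almost every point is covered at most $n$ times. This proves the second.

By (\ref{trunc}), at most $Cn$ of these cells have $\omega_P>\lambda$. As $\bar f$ is piecewise affine, for a.e. $s$ they contain a part of $\{|\bar f|=s\}$ of length at most $Cn$. On the other cells we use the coarea formula, the Cauchy--Schwarz inequality, (\ref{grad}) and (\ref{trunc}). We get
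$$(cR-Cn)\lambda\leq|A_\lambda|^{1/2}(Cn\lambda^2)^{1/2}.$$
Hence $|A_\lambda|\geq cR^2/n$ for $R\geq r_n$. The sets $A_\lambda$ with $\lambda\in2^{\Z}$ are disjoint, and $|A|\leq CR^2$. So at most $Cn$ integer powers of $2$ lie between $M_f(R)$ and $\frac12M_f(2R)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{FINITE}
A pair $f=(u,v)$ has finite valence if and only if $u$ has polynomial growth. In this case, if $f\neq0$, there is a circle $\Gamma_\rho$ on which $\bar f$ has no zero and winds $\val f$ times about $0$.
\end{lemma}

\begin{proof}
Finite valence implies polynomial growth by Lemma \ref{DOUBLE}. Conversely, let $u$ have polynomial growth. We may assume that it is not constant, so that $M_f(R)\to\infty$ by Theorem \ref{KNOWN}(d). Summing (\ref{CR}) along dual paths shows that $v$ has polynomial growth. Thus $M_f(R)R^{-m}\to0$ for some $m$. Let $R_j$ maximize this quantity on $[j,\infty)$. Then $M_f(sR_j)\leq s^mM_f(R_j)$ for $s\geq1$.

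By Theorem \ref{LIMIT}, $f/M_f(R_j)$ has a quasiregular limit $g$ at the scales $R_j$, and $\max_{\Gamma_1}|g|=1$. The zeros of $g$ are therefore discrete, and some circle $\Gamma_s$ contains none. Let $n$ be the winding number of $g|_{\Gamma_s}$ about $0$. For any fixed $w$ we have $w/M_f(R_j)\to0$. So for large $j$ in the subsequence, $\bar f|_{\Gamma_{sR_j}}$ avoids $w$ and winds $n$ times about it. Lemma \ref{BASIC}(b) now gives $\val f=n$, and $w=0$ gives the last assertion.
\end{proof}

\begin{lemma}\label{NOZERO}
Let $f_j\to f\neq0$ pointwise, where $\val f_j\leq\val f=n<\infty$. Let $g\not\equiv0$ be a limit of $a_jf_j$ at some scales $R_j$, where $a_j>0$. Then $g$ has no zeros, and it winds $n$ times about $0$ on every $\Gamma_r$. If $n\geq1$, it takes each value at most $n$ times.
\end{lemma}

\begin{proof}
Take $\Gamma_\rho$ for $f$ as in Lemma \ref{FINITE}. For large $j$, $\bar f_j$ also winds $n$ times on $\Gamma_\rho$. If $g$ had a zero, it would have positive winding number on the boundary of a small disk $\Delta\Subset\cC$. For large $j$ in the subsequence, the same would hold for $\bar f_j$ and the disk $R_j\Delta$, which is disjoint from $\Omega_\rho$. This contradicts Lemma \ref{BASIC}(b). By the same lemma, the winding number of $\bar f_j$ on $\Gamma_{rR_j}$ is at least that on $\Gamma_\rho$ and at most $n$, so it equals $n$. If $n\geq1$, then $g$ is not constant, and small disks about $n+1$ preimages of a point would again contradict Lemma \ref{BASIC}(b).
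\end{proof}

Let $\cP_n$ be the set of pairs on $G$ of valence at most $n$.

\begin{lemma}\label{UPPER}
$\cP_n$ is a linear space of dimension at most $2n+2$.
\end{lemma}

\begin{proof}
By Lemma \ref{FINITE}, the pairs of finite valence form a linear space. We show, by induction on $\dim W$, that $W\cap\cP_n$ is linear for each finite dimensional subspace $W$ of it. Let $f^1,\dots,f^k$ be a basis of $W\neq0$, and put $m_j=\max_iM_{f^i}(j)$. By Lemma \ref{DOUBLE} and Theorem \ref{LIMIT}, along a single subsequence $f/m_j$ has a limit $Tf$ at the scales $j$ for every $f\in W$. The map $T$ is linear and nonzero.

By Lemma \ref{NOZERO}, on $W\setminus\ker T$ the valence is the winding number of $Tf|_{\Gamma_1}$, so it is locally constant. This set is either connected or has two components exchanged by $f\mapsto-f$. Hence the valence is a constant $N$ on it, and by semicontinuity it is at most $N$ on $W$. If $n\geq N$, then $W\cap\cP_n=W$. If $n<N$, then $W\cap\cP_n=\ker T\cap\cP_n$, which is linear by induction.

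Since $\dim\cP_0=2$, it remains to prove that $\dim\cP_n/\cP_{n-1}\leq2$. Otherwise there is a three dimensional space $W$ whose nonzero elements all have valence $n$. For large $j$, choose a unit vector $f_j\in W$ such that $\bar f_j$ vanishes at $(r,\theta)=(j,0)$. A subsequence converges to a nonzero element of $W$. By Lemma \ref{DOUBLE} and Theorem \ref{LIMIT}, along it $f_j/M_{f_j}(j)$ has a nonzero limit $g$ at the scales $j$. But $g(1,0)=0$, contrary to Lemma \ref{NOZERO}.
\end{proof}

\begin{lemma}\label{LOWER}
$\dim\cP_n\geq2n+2$.
\end{lemma}

\begin{proof}
Let $n\geq1$. We fix a large $\rho\geq r_n$, depending on $n$ and $G$, and let $R\geq4\rho$. The faces meeting the interior of $\Omega_R$ can be ordered so that each one after the first shares an edge with an earlier one. Their boundaries thus form a $2$-connected plane graph. Its outer cycle $x_1,\dots,x_m$ bounds a disk $\Omega\supset\Omega_R$, and $m\geq2\pi\beta R>2n$.

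Let $W_R$ be the space of pairs on $\Omega$ such that $u(x_k)=q(2\pi k/m)$ for a real trigonometric polynomial $q$ of degree at most $n$. The Dirichlet problem has a unique solution, whose conjugate is unique up to a constant. So $\dim W_R=2n+2$.

\emph{Step 1. Each $f\in W_R$ has valence at most $n$.} It suffices to count the open squares containing a point $w$ for which $w_1$ is not a value of $u$. Consider the edges in $\Omega$ along which $u-w_1$ changes sign. Direct them so that $u$ increases, and cross them from right to left. Each face is then entered as often as it is left. So the crossings split into directed dual cycles and directed dual paths joining two edges of $\partial\Omega$. By (\ref{CR}), $v$ increases strictly at each interior crossing. Hence there are no cycles, and each path crosses at most one edge whose open square contains $w$. As $q-w_1$ has at most $2n$ zeros in a period, there are at most $n$ paths.

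\emph{Step 2. If $f\in W_R$ and $\bar f=0$ on $\Omega_\rho$, then $f=0$.} Since $\rho$ is large, there are $6n+1$ radial rays starting on $\Gamma_{\rho/2}$ which avoid the vertices and whose mutual distances exceed twice the largest diameter of a face. Call a face null if $v$ vanishes on it and $u$ vanishes at its vertices. Each ray starts in a null face. Let $\sigma$ be the first face along it which is not null or has a vertex on $\partial\Omega$. The ray enters $\sigma$ from a null face, so $v(\sigma)=0$ and $u=0$ at both ends of the entrance edge. Walking around $\sigma$ from there, we find either a vertex of $\partial\Omega$ at which $u=0$, or an edge $e=xy$ with $x\notin\partial\Omega$ and $u(x)=0\neq u(y)$.

In the second case, $Q_e$ is a nondegenerate square with a corner at the origin. By Step 1 there are at most $4n$ such edges, $n$ for each quadrant. Different rays give different vertices and edges, so $q$ has at least $2n+1$ zeros. Thus $q=0$, $u=0$, and the constant $v$ is zero.

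\emph{Step 3.} By Step 2, $W_R$ has a basis whose extensions are orthonormal in $L^2(\Omega_\rho;\R^2)$. Their restrictions to $\Omega_\rho$ lie in a fixed finite dimensional space, so they are bounded independently of $R$. By Step 1 and Lemma \ref{DOUBLE}, the bases remain bounded on every compact set as $R\to\infty$. A subsequence converges pointwise to $2n+2$ pairs on $G$. These are still orthonormal, and they lie in $\cP_n$ by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VAL}]
The first assertion is in Lemma \ref{FINITE}. The map $(u,v)\mapsto u$ sends $\cP_n$ onto $P_n(G)$ and has a one dimensional kernel. So the second follows from Lemmas \ref{UPPER} and \ref{LOWER}.
\end{proof}

\section{Dimension Estimates on Semiplanar Graphs with Nonnegative Curvature}

We first compare the valence with the rate of growth when $\beta>0$, and then treat the case $\beta=0$.

\begin{theorem}\label{GROWTH}
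Let $\beta>0$, and let $u$ be a harmonic function of valence $n$, $1\leq n<\infty$. Then
$$\frac n{K\beta}\leq\liminf_{R\to\infty}\frac{\log\max_{\Omega_R}|\bar u|}{\log R}\leq\limsup_{R\to\infty}\frac{\log\max_{\Omega_R}|\bar u|}{\log R}<\frac{Kn}\beta.$$
\end{theorem}

The constant $K$ enters through the following computation.

\begin{lemma}\label{CONST}
Let $I=\int_0^{2\pi}\Theta(\cos\varphi,\sin\varphi)^{-1}d\varphi$. Then $I\geq2\pi/K$. Moreover, there is $b_0\in(0,1]$ with $2\Theta(1,b_0)/(\pi b_0)<K$.
\end{lemma}

\begin{proof}
We have $\frac I4=\int_0^\infty\Theta(1,t)^{-1}dt$. In cases (I) and (II) this is $\frac\pi6+\frac\pi6$, so $I=2\pi/K$. We take $b_0=1$ and $b_0=\frac1{\sqrt3}$ respectively, and get $2\Theta(1,b_0)/(\pi b_0)=\frac8{\sqrt3\pi}<\frac32$.

In case (III), put $p_*=21\sqrt3-36$ and $q_*=\frac5{\sqrt3}$. The two expressions defining $\Theta(1,t)$ agree at $t_0=(9\sqrt3-15)^{1/2}$, and
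$$\frac I4=\arctan\frac{t_0}{\sqrt3}+\frac1{\sqrt{p_*q_*}}\arctan\frac{\sqrt{p_*/q_*}}{t_0}>0.416+0.422>\frac{4\pi}{15}.$$
For $b_0=\frac34$ we have $\Theta(1,b_0)=\frac{19\sqrt3}{16}$, so $2\Theta(1,b_0)/(\pi b_0)=\frac{19\sqrt3}{6\pi}<\frac74$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GROWTH}]
Let $f=(u,v)$ be a pair and $M=M_f$. For any $R_j\to\infty$, the pairs $f/M(R_j)$ have a nonzero limit $g$ at the scales $R_j$, and Lemma \ref{NOZERO} applies to it. It follows that there is $\kappa>1$ such that, for all large $R$, the map $\bar f$ winds $n$ times about $0$ on $\Gamma_R$ and
\begin{equation}\label{round}
\min_{\Gamma_R}|\bar f|\geq M(R)/\kappa.
\end{equation}
In particular $\bar v$ vanishes somewhere on $\Gamma_R$, so $M(R)/\kappa\leq\max_{\Omega_R}|\bar u|\leq M(R)$. It therefore suffices to estimate $M$.

Let $g$ be any limit as above, and let $\Lambda>1$. Put $\mu=\max_{\Gamma_\Lambda}|g|$ and $X=\log(\kappa\mu)>0$. On the annulus $A=\{1\leq r\leq\Lambda\}$ we have $\kappa^{-1}\leq|g|\leq\mu$. Since $g$ takes each value at most $n$ times, any function $\phi\geq0$ which is homogeneous of degree $-2$ satisfies
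\begin{equation}\label{area}
\int_A\phi(g)J_g\leq nX\int_0^{2\pi}\phi(\cos\varphi,\sin\varphi)\,d\varphi.
\end{equation}

We first integrate over circles. The form $(w_1dw_2-w_2dw_1)/\Theta(w_1,w_2)$ is closed on $\R^2\setminus\{0\}$, with period $I$. By (\ref{dist}) with $(a,b)=(g_1,-g_2)$, for a.e. $r$ we have
$$nI=\int_{\Gamma_r}\frac{g_1dg_2-g_2dg_1}{\Theta(g)}\leq\int_{\Gamma_r}\Big(\frac{J_g}{\Theta(g)}\Big)^{1/2}\leq\Big(2\pi\beta r\int_{\Gamma_r}\frac{J_g}{\Theta(g)}\Big)^{1/2}.$$
We square, integrate against $dr/r$ and use (\ref{area}). This gives $(nI)^2\log\Lambda\leq2\pi\beta\,nIX$, that is,
\begin{equation}\label{low}
X\geq\alpha_-\log\Lambda,\qquad\alpha_-:=\frac{nI}{2\pi\beta}\geq\frac n{K\beta}.
\end{equation}

Next we integrate over rays. Let $N(w)=b_0|w_1|+|w_2|$, so that $\int_0^{2\pi}N(\cos\varphi,\sin\varphi)^{-2}d\varphi=4/b_0$. By (\ref{round}), $\log N(g)$ increases by at least $X-C_0$ along each radial segment of $A$, where $C_0=\log(2\kappa^2/b_0)$. By (\ref{dist}), $|\partial_rN(g)|^2\leq\Theta(1,b_0)J_g$. So for a.e. $\theta$, the Cauchy--Schwarz inequality gives
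$$(X-C_0)_+^2\leq\Theta(1,b_0)\log\Lambda\int_1^\Lambda\frac{J_g}{N(g)^2}\,r\,dr.$$
Integrating in $\theta$ and using (\ref{area}), we get $(X-C_0)_+^2\leq\alpha_+X\log\Lambda$, and hence
\begin{equation}\label{up}
X\leq\alpha_+\log\Lambda+2C_0,\qquad\text{where }\alpha_+:=\frac{2n\Theta(1,b_0)}{\pi\beta b_0}<\frac{Kn}\beta.
\end{equation}

Now $\mu$ is the limit of $M(\Lambda R_j)/M(R_j)$ along a subsequence, and the sequence $R_j$ was arbitrary. By (\ref{low}) and (\ref{up}), there is $C_1$ independent of $\Lambda$ such that
$$C_1^{-1}\Lambda^{\alpha_-}\leq\frac{M(\Lambda R)}{M(R)}\leq C_1\Lambda^{\alpha_+}\qquad\text{for all }R\geq R(\Lambda).$$
By iteration, all limit points of $\log M(R)/\log R$ are within $\log C_1/\log\Lambda$ of $[\alpha_-,\alpha_+]$. We conclude by letting $\Lambda\to\infty$.
\end{proof}

For cylindrical ends we use the standard Saint-Venant energy argument.

\begin{lemma}\label{CYL}
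Let $\beta=0$. Then $\dim H^d(G)=2$ if $S$ is a cylinder and $d\geq1$, and $\dim H^d(G)=1$ otherwise.
\end{lemma}

\begin{proof}
Let $t\geq0$ be the height on the half-cylinders of Lemma \ref{END}, extended by zero, and let $u\in H^d(G)$. For large $s$, call $xy$ a cut edge if $t(x)\leq s<t(y)$. The flux of $u$ through an end is the sum of $u(y)-u(x)$ over the cut edges in that end. It does not depend on $s$, and the fluxes add up to zero. Let $\mathcal E(s)$ be the sum of $(u(y)-u(x))^2$ over the edges with both endpoints in $\{t\leq s\}$. By Green's formula,
$$\mathcal E(s)=\sum_{\text{cut edges }xy}u(x)(u(y)-u(x)).$$
Suppose that all fluxes vanish. In each end we may then replace the factor $u(x)$ by $u(x)-u(x_0)$, where $x_0$ lies on a cut edge of that end. The cut edges of an end are bounded in number and at bounded mutual distance in $G$. So $\mathcal E(s)\leq C(\mathcal E(s+L)-\mathcal E(s-L))$ for a constant $L$, whence $\mathcal E(s+L)\geq(1+\frac1C)\mathcal E(s-L)$. As $\mathcal E$ has polynomial growth, it vanishes, and $u$ is constant. This proves the lemma for one end, and gives $\dim H^d(G)\leq2$ for a cylinder.

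Let $S$ be a cylinder. If the flux is nonzero, then $\mathcal E(s)\geq cs$ by the Cauchy--Schwarz inequality on disjoint cuts. The Caccioppoli inequality and the linear volume growth give $\mathcal E(s)\leq Cs^{2d-1}$, so $d\geq1$. For existence, exhaust $G$ by finite connected subgraphs. In each of them take the potential, vanishing at $p$, of a unit current between two vertices which tend to different ends. The current through any edge is at most $1$. So a subsequence converges to a Lipschitz harmonic function with flux $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The case $\beta=0$ is Lemma \ref{CYL}. If $\beta>0$, then $r$ is comparable to $d^G(p,\cdot)$ at infinity, and $\bar u$ is a convex combination of nearby values of $u$. So Theorems \ref{VAL} and \ref{GROWTH} give
$$P_{\lfloor\beta d/K\rfloor}(G)\subset H^d(G)\subset P_{\lfloor K\beta d\rfloor}(G).$$
Now (\ref{main}) follows from $\dim P_n(G)=2n+1$.
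\end{proof}

\section{Tilings with Many Harmonic Functions}

In this section we prove Theorem \ref{SHARP}. Here $S=\R^2$, $\beta=1$ and $\cC=\R^2\setminus\{0\}$.

Consider a doubly periodic tiling by regular polygons which has a rotational symmetry of order six. For $\xi\in\R^2$, minimizing the energy over a period gives a harmonic function $u^\xi=\xi\cdot z+(\text{periodic})$, unique up to a constant. Its conjugate has the form $v^\xi=(iA\xi)\cdot z+(\text{periodic})$ for a linear map $A$. We write $f^\xi=(u^\xi,v^\xi)$. On the period torus $\mathbb T$, with $\delta^\xi_e$ the increments of $u^\xi$, we have
$$\sum_e\delta_e^\xi\delta_e^{\xi'}=\int_{\mathbb T}d\bar u^\xi\wedge d\bar v^{\xi'}=|\mathbb T|\;\xi\cdot A\xi'.$$
So $A$ is symmetric. It commutes with the rotation, hence it is a scalar. We call this scalar the \emph{conductivity} of the tiling. It is the energy per unit area of $u^\xi$ for a unit vector $\xi$.

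We use two such tilings $\mathcal T_1,\mathcal T_2$, with conductivities $c_1<c_2$, where $\mathcal T_2$ is obtained by subdividing the largest faces of $\mathcal T_1$.

\emph{Example 1.} Let $\mathcal T_1$ be the hexagonal tiling, and cut each hexagon into six triangles to get $\mathcal T_2$. Linear functions are harmonic on both, and we find $c_1=\frac1{\sqrt3}$ and $c_2=\sqrt3$.

\emph{Example 2.} Let $\mathcal T_1$ be the Archimedean tiling $(3,12,12)$. The star--triangle transformation turns it into a hexagonal network with resistances $\frac53$. As the conductivity is invariant under dilations, $c_1=\frac35\cdot\frac1{\sqrt3}$. To get $\mathcal T_2$, cut each dodecagon into six central triangles surrounded by a ring of six squares and six triangles, in the same way for all dodecagons. A period of $\mathcal T_2$ has $14$ triangles and $6$ squares, so $|\mathbb T|=6+\frac72\sqrt3$. For a unit vector $\xi$, (\ref{edgeu}) gives $|\mathbb T|=\int_{\mathbb T}\partial_\xi\bar u^\xi=\sum_e\delta_e^\xi\ell_e\,t_e\cdot\xi$. By (\ref{split}) and (\ref{charge}) with $(a,b)=(0,1)$, we have $\sum_e\ell_e^2(t_e\cdot\xi)^2\leq\frac{14}4+6$. The Cauchy--Schwarz inequality now gives $c_2\geq\frac{12+7\sqrt3}{19}$. Hence $c_1/c_2<0.273<\tan^2\frac{2\pi}{13}$.

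Thus the number
\begin{equation}\label{lam}
\lambda_*:=\frac{4n}\pi\arctan\sqrt{c_1/c_2}
\end{equation}
equals $\frac{2n}3$ in Example 1 and is less than $\frac{8n}{13}$ in Example 2.

Put $L=\frac\pi{4n}$. Let $c(\theta)$ be the $4L$-periodic function equal to $c_2$ on $[-L,L)$ and to $c_1$ on $[L,3L)$. Let $G$ be obtained from $\mathcal T_1$ by subdividing only those largest faces whose centers lie in $\{c(\theta)=c_2\}$. The subdivision adds no vertices on old edges, so $G$ is a tiling by regular polygons and has zero curvature. Theorem \ref{SHARP} is then a consequence of the following.

\begin{theorem}\label{EX}
For this tiling, $\dim H^d(G)\geq2n$ for every $d>\lambda_*$.
\end{theorem}

Consider the $2\pi$-periodic eigenvalue problem $-(c\phi')'=\lambda^2c\phi$, $\lambda\geq0$. In the variable $\int d\theta/c$ it becomes Hill's equation with the piecewise constant weight $c^2$. By the oscillation theorem \cite[Chapters 2 and 3]{Ea}, its eigenvalues satisfy $0=\lambda_0<\lambda_1\leq\lambda_2<\lambda_3\leq\lambda_4<\cdots$, and an eigenfunction for $\lambda_{2k-1}$ or $\lambda_{2k}$ has exactly $2k$ zeros in a period. Let $\phi_k$ be a corresponding orthonormal basis of $L^2(c\,d\theta)$.

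Define $\phi=\cos\lambda_*\theta$ on $[-L,L]$ and $\phi=\cot(\lambda_*L)\sin\lambda_*(2L-\theta)$ on $[L,3L]$, and extend it by $\phi(\theta+4L)=-\phi(\theta)$. By (\ref{lam}), both $\phi$ and $c\phi'$ are continuous. So $\phi$ is an eigenfunction with $2n$ zeros, and
\begin{equation}\label{eig}\lambda_{2n-1}\leq\lambda_*.\end{equation}
Let $Y$ be the span of the functions $r^{\lambda_k}\phi_k(\theta)$, $0\leq k\leq2n$.

\begin{lemma}\label{HOM}
Let $R_j\to\infty$ and $f_j=(u_j,v_j)\in\cP_n$. Suppose that $M_{f_j}(R_j)$ is bounded and that $\bar v_j$ vanishes at $(r,\theta)=(R_j,0)$. Then $f_j$ has a limit at the scales $R_j$. Any such limit $g$ satisfies $g_1\in Y$, and $g_1\equiv0$ only if $g\equiv0$.
\end{lemma}

\begin{proof}
By Lemma \ref{DOUBLE} and Theorem \ref{LIMIT}, a limit $g$ exists, is bounded near the origin and has polynomial growth. Let $B$ be a disk with closure in one of the open sectors, and let $f^\xi$ belong to the periodic tiling used there. We apply Lemma \ref{LOCAL} to $f_j-f^\xi/R_j$, whose rescalings converge to $g-(\xi\cdot z,\,ci\xi\cdot z)$. Since a Jacobian is at most the product of the lengths of the two gradients, we get
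$$|\nabla g_2-ci\xi|\leq C|\nabla g_1-\xi|$$
a.e. in $B$, for all rational $\xi$. At almost every point we may let $\xi\to\nabla g_1$. Hence $\nabla g_2=c\,i\nabla g_1$ a.e. in $\cC$. As $g_2(1,0)=0$, this proves the last assertion.

It also follows that $\operatorname{div}(c\nabla g_1)=0$ weakly in $\cC$. So the coefficient of $\phi_k$ in $g_1(r,\cdot)$ is a combination of $r^{\pm\lambda_k}$, or of $1$ and $\log r$ if $k=0$. By the bounds at zero and at infinity, $g_1$ is a finite sum $\sum a_kr^{\lambda_k}\phi_k$. If $g_1$ is not constant, the leading term of $g$ at infinity is $r^\lambda(\phi,-c\phi'/\lambda)$ for an eigenfunction $\phi$ with $\lambda>0$. By the equation for $\phi$, this vector never vanishes and its argument increases strictly with $\theta$. Its winding number is therefore half the number of zeros of $\phi$. By Lemma \ref{BASIC}(b), the winding number of $g$ on a large circle is at most $n$. Thus $\lambda\leq\lambda_{2n}$ and $g_1\in Y$.
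\end{proof}

\begin{proof}[Proof of Theorem \ref{EX}]
For $u\in P_n(G)$, put $E_u(R)=\int_0^{2\pi}\bar u(R,\theta)^2c(\theta)\,d\theta$. We use the same notation on $Y$, so that $E_y(r)=\sum a_k^2r^{2\lambda_k}$ for $y=\sum a_kr^{\lambda_k}\phi_k$. By (\ref{eig}), we can choose $\alpha\in(\lambda_{2n-1},d)$ different from all $\lambda_k$. We claim that there are $R_0\geq r_n$ and $C$ such that, for all $R\geq R_0$ and $u\in P_n(G)$,
\begin{gather}
M_f(R)^2\leq CE_u(R),\qquad\text{where $f=(u,v)$ is the pair with }\bar v(R,0)=0,\label{norm}\\
E_u(4R)\leq4^\alpha E_u(2R)\quad\Longrightarrow\quad E_u(2R)\leq4^\alpha E_u(R).\label{three}
\end{gather}
If not, take counterexamples $u_j$ at radii $R_j\to\infty$ (with $C=j$ in the case of (\ref{norm})), normalized by $M_{f_j}(R_j)=1$. Lemma \ref{HOM} gives a limit with $0\neq g_1=\sum a_kr^{\lambda_k}\phi_k\in Y$. The failure of (\ref{norm}) would give $E_{g_1}(1)=0$, which is absurd. The failure of (\ref{three}) would give $e_2\leq e_1$ and $e_0\leq e_1$ for $e_m=4^{-\alpha m}E_{g_1}(2^m)$, whereas
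$$e_0-2e_1+e_2=\sum_ka_k^2\big(1-4^{\lambda_k-\alpha}\big)^2>0.$$
This proves the claim. By (\ref{norm}) and Lemma \ref{DOUBLE}, the quadratic form $u\mapsto E_u(R)$ is positive definite on $P_n(G)$ for $R\geq R_0$.

Now let $R_j=2^jR_0$, and choose a basis of $P_n(G)$ which is orthonormal for $u\mapsto E_u(R_j)$. By (\ref{norm}) and Lemma \ref{HOM}, along a subsequence the rescaled bases converge to a system in $Y$ which is orthonormal for $y\mapsto E_y(1)$. This system is a basis of $Y$, since $\dim P_n(G)=2n+1$ by Theorem \ref{VAL}. The form $E_y(2)-4^\alpha E_y(1)$ is negative definite on the span of the $r^{\lambda_k}\phi_k$ with $k\leq2n-1$. So for large $j$ in the subsequence, there is a subspace $W_j\subset P_n(G)$ of dimension $2n$ on which $E_u(2R_j)\leq4^\alpha E_u(R_j)$. Applying (\ref{three}) repeatedly, we obtain
$$E_u(2^mR_0)\leq4^{\alpha m}E_u(R_0)\qquad\text{for }u\in W_j,\ 0\leq m\leq j.$$
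A subsequence of the $W_j$ converges in the Grassmannian of $P_n(G)$ to a subspace $W$ of dimension $2n$, on which this inequality holds for all $m$. By (\ref{norm}), $W\subset H^\alpha(G)\subset H^d(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{AJ} K. Astala and J. J\"a\"askel\"ainen, Homeomorphic solutions to reduced Beltrami equations, arXiv:0812.2322.

\bibitem{BS} I. Benjamini and O. Schramm, Random walks and harmonic functions on infinite planar graphs using square tilings, Ann. Probab. 24 (1996).

\bibitem{BSST} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, The dissection of rectangles into squares, Duke Math. J. 7 (1940).

\bibitem{Ca} M. L. Cartwright, Some inequalities in the theory of functions, Math. Ann. 111 (1935).

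\bibitem{Ch} B. Chen, The Gauss--Bonnet formula of polytopal manifolds and the characterization of embedded graphs with nonnegative curvature, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{CC} B. Chen and G. Chen, Gauss--Bonnet formula, finiteness condition, and characterizations of graphs embedded in surfaces, Graphs Combin. 24 (2008).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Harmonic functions on manifolds, Ann. of Math. 146 (1997).

\bibitem{De} T. Delmotte, Harnack inequalities on graphs, S\'emin. Th\'eor. Spectr. G\'eom. 16 (1997--1998).

\bibitem{DM} M. DeVos and B. Mohar, An analogue of the Descartes--Euler formula for infinite graphs and Higuchi's conjecture, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Di} Y. Ding, An existence theorem of harmonic functions with polynomial growth, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{Ea} M. S. P. Eastham, \emph{The spectral theory of periodic differential equations}, Scottish Academic Press, 1973.

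\bibitem{GS} B. Gr\"unbaum and G. C. Shephard, \emph{Tilings and patterns}, Freeman, 1987.

\bibitem{HH} Z. He and B. Hua, Harmonic functions of polynomial growth on infinite penny graphs, arXiv:2010.06207.

\bibitem{HJ} B. Hua and J. Jost, Geometric analysis aspects of infinite semiplanar graphs with nonnegative curvature II, Trans. Amer. Math. Soc. 367 (2015), 2509--2526.

\bibitem{HJL} B. Hua, J. Jost and S. Liu, Geometric analysis aspects of infinite semiplanar graphs with nonnegative curvature, J. Reine Angew. Math. 700 (2015), 1--36.

\bibitem{Ke} R. B. Kellogg, On the Poisson equation with intersecting interfaces, Applicable Anal. 4 (1974).

\bibitem{LT} P. Li and L.-F. Tam, Complete surfaces with finite total curvature, J. Differential Geom. 33 (1991).

\bibitem{LW} P. Li and J. Wang, Counting dimensions of $L$-harmonic functions, Ann. of Math. 152 (2000).

\bibitem{LLLR} K. Liu, F. Luo, Y. Luo and Z. Rao, The Liouville property for geometric graphs in the plane, arXiv:2610.39242.

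\bibitem{PS} L. C. Piccinini and S. Spagnolo, On the H\"older continuity of solutions of second order elliptic equations in two variables, Ann. Scuola Norm. Sup. Pisa 26 (1972).

\bibitem{Xu} G. Xu, Three circles theorems for harmonic functions, Math. Ann. 366 (2016).

\end{thebibliography}

\end{document}
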